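\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}

\begin{document}

\title{Orders of automorphisms of semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the order of an automorphism of a semisimple Hopf algebra of dimension $n>1$ in characteristic zero. In particular, we extend Horo\v{s}evski\u{\i}'s theorem on finite groups to Hopf automorphisms whose order has at most one prime factor in common with $n$: such an automorphism has order less than $n$. This bound is sharp, and it covers all automorphisms when $n$ is a prime power. The main new tool is a Lagrange theorem for traces of automorphisms. For an arbitrary automorphism we prove the polynomial bound $O(n^{3/2}\log^3n)$; whether the order is always less than $n$ remains open. Finally, we determine the Hopf algebras with an automorphism of order $n-1$.
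\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: how large can the order $m$ of an automorphism of a semisimple Hopf algebra $H$ of dimension $n>1$ be? The ground field is algebraically closed of characteristic zero. The question arises from three known facts.

1. The group $\Aut(H)$ of Hopf automorphisms of $H$ is finite, by a theorem of Radford \cite{R}.

2. If $H$ is a group algebra or its dual, then $m<n$. This is a theorem of Horo\v{s}evski\u{\i} \cite{H}, later generalized by Lucchini \cite{Lu}.

3. The class equation of Kac and Zhu \cite{K,Z} implies that every automorphism has integer trace. By itself this gives only the bound $\exp((1+o(1))\sqrt{n\log n})$, valid for all elements of finite order in $GL_n(\BZ)$, see \cite{LN}. We know of no earlier bound that is polynomial in $n$.

The arguments for groups rely on centralizers, for which there is no good substitute in a Hopf algebra. For instance, let $H$ be the algebra of functions on a simple group $G$, and let $\gamma\ne 1$ be an automorphism of $G$. The only Hopf subalgebra fixed pointwise by $\gamma$ is the ground field, however large the centralizer $C_G(\gamma)$ may be. What survives is the {\em order} of the centralizer, which equals the trace $t(\gamma)$ of $\gamma$ on $H$.

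In Section 2 we study these traces. We show that they obey a Lagrange theorem: if $\delta$ is a power of $\gamma$ and the order of $\delta$ is prime to $n$, then $t(\gamma)$ divides $t(\delta)$ (Theorem \ref{lagrange}). The case $\delta=1$ is an instance of the class equation. The proof uses the rotation operators that define generalized Frobenius-Schur indicators \cite{SZ,NS}, through the degrees of their eigenvalues.

In Section 3 we turn to orders. We prove that

1) $m<n$ if $\gcd(m,n)$ has at most one prime factor;

2) $m<2n$ if $\gcd(m,n)$ has two prime factors;

3) $m\le Cn^{3/2}\log^3n$ in all cases, where $C$ is an absolute constant.

These are Theorems \ref{main} and \ref{poly}. Thus the order of an automorphism is polynomially bounded by the dimension, and Horo\v{s}evski\u{\i}'s theorem holds for all semisimple Hopf algebras of prime power dimension and for all automorphisms of order prime to the dimension. We do not prove the inequality $m<n$ in full generality; it is stated as Conjecture \ref{conj}.

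Section 4 contains examples. There we show that the value $m=n-1$ is attained exactly by the group algebras of elementary abelian groups, and we explain where the proof of 1) and 2) breaks down for three primes.

\section{Traces of automorphisms}

\subsection{Conventions}
Let $k$ be an algebraically closed field of characteristic zero. Throughout, $H$ is a semisimple Hopf algebra over $k$ of dimension $n>1$, and $\gamma\in\Aut(H)$ has order $m$. For $a\in\Aut(H)$ we write $t(a)$ for the trace of $a$ on $H$. We use Sweedler's notation $\Delta(h)=h_1\otimes h_2$. The symbols $\mu$, $\varphi$, $v_p$ denote the M\"obius function, the Euler function and the $p$-adic valuation.

Let $L$ be any semisimple Hopf algebra over $k$, and let $\Lambda\in L$ be the integral with $\eps(\Lambda)=1$. By the theorems of Larson and Radford \cite{LR1,LR2}, the algebra $L^*$ is semisimple, the trace of $f\in L^*$ in its regular representation is $\dim(L)f(\Lambda)$, and $S^2=\id$. The last property gives
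\begin{equation}\label{inv}
S(h_2)h_1=h_2S(h_1)=\eps(h),\qquad h\in L.
\end{equation}

All modules are finite dimensional. For an $L$-module $V$, let $\chi_V\in L^*$ be its character and $V_L=V/(\ker\eps)V$ its space of coinvariants. Then $\chi_{V\otimes W}=\chi_V\chi_W$ and $\dim V_L=\chi_V(\Lambda)$.

A {\em Yetter-Drinfeld module} over $L$ is a left $L$-module $Y$ with a left coaction $y\mapsto y_{-1}\otimes y_0$ such that
$$(hy)_{-1}\otimes(hy)_0=h_1y_{-1}S(h_3)\otimes h_2y_0.$$
We say that $Y$ {\em has twist} $\zeta\in k^*$ if $y_{-1}y_0=\zeta y$ for all $y\in Y$.

\subsection{The class of an automorphism}\label{class}
Let $A=\langle\gamma\rangle$, and let
$$L=H\rtimes kA=\bigoplus_{a\in A}Ha,$$
where the elements $a\in A$ are group-like and $aha^{-1}=a(h)$. This is a semisimple Hopf algebra of dimension $mn$, and each $Ha$ is a subcoalgebra. We regard a character $\psi$ of $A$ as a one-dimensional character of $L$ by setting $\psi(ha)=\eps(h)\psi(a)$.

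For $a\in A$ put
$$R_a=\sum_X\chi_X(a^{-1})\chi_X\in L^*,$$
where $X$ runs over the simple $L$-modules. The next lemma is standard; the number $R_a(a)$ is a formal codegree in the sense of \cite{O}.

\begin{lemma}\label{idem}
{\em (i)} For any $L$-module $V$ one has $\chi_VR_a=R_a\chi_V=\chi_V(a)R_a$.

{\em (ii)} One has $t(a)\ne0$. The elements $e_a=R_a/(mt(a))$, $a\in A$, are orthogonal idempotents, and $e_a(\Lambda)=1/(mt(a))$.
\end{lemma}

\begin{proof}
For simple $X,W$, the multiplicity of $W$ in $V\otimes X$ equals that of $X$ in $V^*\otimes W$. Hence
$$\chi_VR_a=\sum_W\chi_{V^*\otimes W}(a^{-1})\chi_W=\chi_V(a)R_a.$$
Multiplication on the other side is treated in the same way. This gives (i), and shows that $R_a^2=R_a(a)R_a$.

Since $L=\bigoplus_X\End(X)$, the number $R_a(a)=\sum_X\chi_X(a^{-1})\chi_X(a)$ is the trace of conjugation by $a$ on $L$. This trace equals $mt(a)$. It is nonzero, because it is a sum of squared absolute values of cyclotomic numbers, one of which is $1$. So $e_a$ is an idempotent. If $a\ne b$, choose $\psi$ with $\psi(a)\ne\psi(b)$. Then $\psi(a)R_aR_b=R_a\psi R_b=\psi(b)R_aR_b$, so $R_aR_b=0$. Finally, $R_a(\Lambda)=1$.
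\end{proof}

The space $L$ is a Yetter-Drinfeld module with action $h\triangleright x=h_1xS(h_2)$ and coaction $\Delta$. Let $L^*$ act on $L$ by $f\rightharpoonup x=x_1f(x_2)$, and set
$$Y_a=e_a\rightharpoonup L.$$
This is the conjugacy class of $a$ in the sense of \cite{CW}. The formula for its dimension is a case of the class equation \cite{K,Z}; we include the short proof.

\begin{proposition}\label{Ya}
The space $Y_a$ is a Yetter-Drinfeld submodule of $L$ with twist $1$. It is contained in $Ha$ and has dimension $n/t(a)$.
\end{proposition}

\begin{proof}
The map $x\mapsto e_a\rightharpoonup x$ commutes with the coaction. Since $e_a$ is a combination of characters, (\ref{inv}) gives $e_a(h\triangleright x)=\eps(h)e_a(x)$. Therefore
$$e_a\rightharpoonup(h\triangleright x)=h_1x_1S(h_3)\,e_a(h_2\triangleright x_2)=h\triangleright(e_a\rightharpoonup x),$$
and $Y_a$ is a submodule. Its twist is $1$, as $x_1\triangleright x_2=x_1x_3S(x_2)=x$ by (\ref{inv}).

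A character $\psi$ of $A$ acts through $\rightharpoonup$ on $Hb$ by the scalar $\psi(b)$. By Lemma \ref{idem}(i) it acts on $Y_a$ by $\psi(a)$. Hence $Y_a\subset Ha$. The dimension of $Y_a$ is the trace of the idempotent $e_a$ on $L$, which is $mn\,e_a(\Lambda)=n/t(a)$.
\end{proof}

\begin{corollary}\label{trace}
For every $a\in\Aut(H)$, the number $t(a)$ is a positive integer dividing $n$. It depends only on the subgroup $\langle a\rangle$, and $t(a)\le n/2$ if $a\ne1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{Ya} with $\gamma=a$. The algebraic integer $t(a)$ equals $n/\dim Y_a$, which gives the first claim. The traces of the generators of $\langle a\rangle$ are Galois conjugate, hence equal. If $t(a)=n$, then all eigenvalues of $a$ are $1$, so $a=1$.
\end{proof}

\subsection{Congruences}
By Corollary \ref{trace}, the characteristic polynomial of $\gamma$ has rational coefficients, so it is a product of cyclotomic polynomials. Hence the traces of the powers of $\gamma$ satisfy the classical Gauss congruences.

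\begin{lemma}\label{gauss}
For every $N\ge1$, the integer $\sum_{d\mid N}\mu(d)t(\gamma^{N/d})$ is divisible by $N$.
\end{lemma}

\begin{proof}
A product of cyclotomic polynomials can be written as $\prod_c(z^c-1)^{b_c}$ with $b_c\in\BZ$. Then $t(\gamma^i)=\sum_{c\mid i}cb_c$ for $i\ge1$. By M\"obius inversion the sum in question equals $Nb_N$.
\end{proof}

\subsection{Lagrange's theorem for traces}
Here is the main result of this section.

\begin{theorem}\label{lagrange}
Let $\delta$ be a power of $\gamma$ whose order is prime to $n$. Then
$$\chi_{Y_\gamma}(\delta)=t(\delta)/t(\gamma).$$
In particular, $t(\gamma)$ divides $t(\delta)$.
\end{theorem}

No assumption is made on the order of $\gamma$ itself. The proof occupies the next two subsections.

\subsection{Coinvariants in tensor powers}
The operator $\rho$ in the following proof is the rotation operator of \cite{SZ,NS}, where the formula for $\rho^N$ can also be found. For the algebra of functions on a group, the lemma is close to Osima's theorem \cite{Os} that block idempotents are supported on $p$-regular elements. Reducing multiplicities in high tensor powers modulo a prime is also the idea behind Cauchy's theorem in \cite{KSZ}, and a related device appears in \cite{EN}.

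\begin{lemma}\label{powers}
Let $p$ be a prime and $X$ an $L$-module. Let $Y$ be a Yetter-Drinfeld module whose twist $\zeta$ is a root of unity of order divisible by $p$. Then there is a constant $c$ such that $p^{s-c}$ divides $\dim(Y\otimes X^{\otimes p^s})_L$ for all $s\ge c$.
\end{lemma}

\begin{proof}
For $L$-modules $U,V$, the space $(U\otimes V)_L$ is the quotient of $U\otimes V$ by the relations
\begin{equation}\label{rel}
hu\otimes v=u\otimes S(h)v.
\end{equation}
Since $S^2=\id$, the flip induces an isomorphism $(U\otimes V)_L\to(V\otimes U)_L$. Also, the map $Y\otimes X\to X\otimes Y$ given by $y\otimes x\mapsto y_{-1}x\otimes y_0$ is $L$-linear, by the Yetter-Drinfeld condition. Composing the two, we get an operator on $(Y\otimes X^{\otimes N})_L$:
$$\rho(y\otimes x^1\otimes\dots\otimes x^N)=y_0\otimes x^2\otimes\dots\otimes x^N\otimes y_{-1}x^1.$$
For $x\in X^{\otimes N}$, coassociativity and (\ref{rel}) give
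$$\rho^N(y\otimes x)=y_0\otimes y_{-1}x=S(y_{-1})y_0\otimes x.$$
Now $\zeta S(y_{-1})y_0=S(y_{-2})y_{-1}y_0=y$. Thus $\rho^N=\zeta^{-1}$.

Choose a finitely generated subfield $F\subset k$ over which $L$, $X$ and $Y$ are defined. Then $\rho$ is defined over $F$ for every $N$. The algebraic closure $E$ of $\BQ$ in $F$ is a number field. Put $c=v_p([E:\BQ])$, and let $\xi$ be a root of unity of order $p^{s+1}$. Since $p^s$ divides $[E(\xi):\BQ]$, the degree $[F(\xi):F]=[E(\xi):E]$ is divisible by $p^{s-c}$.

Take $N=p^s$. Every eigenvalue $\lambda$ of $\rho$ satisfies $\lambda^{p^s}=\zeta^{-1}$, so it is a root of unity of order divisible by $p^{s+1}$. Hence $F(\lambda)$ contains $\xi$. It follows that every irreducible factor over $F$ of the characteristic polynomial of $\rho$ has degree divisible by $p^{s-c}$. The dimension in question is the sum of these degrees.
\end{proof}

\subsection{Proof of Theorem \ref{lagrange}}
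Write $m=m_0m_1$, where $m_0$ is the largest divisor of $m$ prime to $n$. Let $B\subset A$ be the subgroup of order $m_0$, so that $\delta\in B$. Consider the induced module $M=L\otimes_{kB}k$. By Frobenius reciprocity,
\begin{equation}\label{M}
\chi_M=\sum_X\dim(X^B)\chi_X=\frac1{m_0}\sum_{b\in B}R_b=\sum_{b\in B}m_1t(b)e_b.
\end{equation}

Put $Y=Y_\gamma$. Let $\psi$ be a character of $A$ which is nontrivial on $B$. The order of $\psi(\gamma)$ is then divisible by some prime $p\mid m_0$. Let $Y^\psi$ be the comodule $Y$ with the new action
$$h\cdot y=\psi(a)\,h\triangleright y,\qquad h\in Ha.$$
As each $Ha$ is a subcoalgebra, $Y^\psi$ is again a Yetter-Drinfeld module. By Proposition \ref{Ya} we have $\Delta(Y)\subset H\gamma\otimes Y$, so $Y^\psi$ has twist $\psi(\gamma)$.

By (\ref{M}) and Lemma \ref{idem}, for $N\ge1$ we have
\begin{equation}\label{count}
mn\dim(Y^\psi\otimes M^{\otimes N})_L
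=\sum_{b\in B}(m_1t(b))^N\,\psi(b)\chi_Y(b)\frac{n}{t(b)}.
\end{equation}
Take $N=(p-1)p^s$. The integers $m_1t(b)$ divide $m_1n$, so they are prime to $p$, and $(m_1t(b))^N\equiv1\pmod{p^{s+1}}$. Hence the right side of (\ref{count}) is congruent modulo $p^{s+1}$ to the algebraic integer
$$z_\psi=\sum_{b\in B}\psi(b)\chi_Y(b)\frac{n}{t(b)},$$
which does not depend on $s$. By Lemma \ref{powers} with $X=M^{\otimes(p-1)}$, the left side of (\ref{count}) is divisible by $p^{s-c}$. So $z_\psi$ is divisible by every power of $p$, that is, $z_\psi=0$.

Every character of $B$ extends to $A$. Thus the function $b\mapsto\chi_Y(b)/t(b)$ is orthogonal to all nontrivial characters of $B$, and is therefore constant. Its value at $b=1$ is $\dim(Y)/n=1/t(\gamma)$. This proves the formula. The rational number $t(\delta)/t(\gamma)$ is now a character value, so it is an integer. \qed

\section{Orders of automorphisms}

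\subsection{Automorphisms of coprime order}

\begin{proposition}\label{coprime}
If $\gcd(m,n)=1$, then $m\le n/t(\gamma)$. The inequality is strict if $\gamma\ne1$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m>1$, and let $N$ be the least divisor of $m$ with $t(\gamma^N)\ne t(\gamma)$. It exists because $t(\gamma^m)=n\ne t(\gamma)$, and $N>1$. By minimality, the sum in Lemma \ref{gauss} equals $t(\gamma^N)-t(\gamma)$, so $N$ divides this difference.

By Theorem \ref{lagrange}, the ratio $t(\gamma^N)/t(\gamma)$ is a positive integer, and it is not $1$. Since $t(\gamma)$ divides $n$, it is prime to $N$, so the ratio is $1$ modulo $N$. Hence it is at least $N+1$. The induction hypothesis for $\gamma^N$ now gives
\begin{equation}\label{step}
m\le N\,\frac{n}{t(\gamma^N)}\le\frac{N}{N+1}\cdot\frac{n}{t(\gamma)}.
\end{equation}
\end{proof}

\subsection{Horo\v{s}evski\u{\i}'s bound}

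\begin{theorem}\label{main}
Let $r$ be the number of primes dividing $\gcd(m,n)$.

{\em (i)} If $r\le1$, then $m<n$.

{\em (ii)} If $r=2$, then $m<2n$.
\end{theorem}

\begin{proof}
The case $r=0$ follows from Proposition \ref{coprime}, so let $r\in\{1,2\}$. Write $m=m_0m_1$ as in the proof of Theorem \ref{lagrange}. Choose $\delta\in\langle\gamma\rangle$ of order $m_0$, and for each $d\mid m_1$ choose $w_d\in\langle\gamma\rangle$ of order $d$. For $i\mid m_0$ set
$$D(i)=\sum_{d\mid m_1}\mu(d)\,t(\delta^iw_d).$$
If $m_1$ is a power of a prime $p$, then $D(m_0)=n-t(w_p)$. If $m_1$ has two prime factors $p,q$, then
$$D(m_0)=n-t(w_p)-t(w_q)+t(w_{pq}).$$
In both cases $D(m_0)>0$ by Corollary \ref{trace}. Let $N$ be the least divisor of $m_0$ with $D(N)\ne0$.

For $i\mid m_0$ and $d\mid m_1$, the elements $\gamma^{im_1/d}$ and $\delta^iw_d$ generate the same subgroup, so they have the same trace. Hence
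$$\sum_{d\mid Nm_1}\mu(d)\,t(\gamma^{Nm_1/d})=\sum_{c\mid N}\mu(c)D(N/c)=D(N).$$
By Lemma \ref{gauss}, $Nm_1$ divides $D(N)$.

The element $\delta^N$ is a power of $\delta^Nw_d$, and its order is prime to $n$. So Theorem \ref{lagrange}, applied to $\delta^Nw_d$, gives $0<t(\delta^Nw_d)\le t(\delta^N)$. The sum $D(N)$ has $2^{r-1}$ positive and $2^{r-1}$ negative terms. Therefore
$$Nm_1\le|D(N)|<2^{r-1}t(\delta^N).$$
On the other hand, Proposition \ref{coprime} for $\delta^N$ says that $m_0/N\le n/t(\delta^N)$. Multiplying the two inequalities, we get $m<2^{r-1}n$.
\end{proof}

\begin{corollary}
If $n$ is a prime power, then every automorphism of $H$ has order less than $n$. If $n=p^aq^b$ for primes $p,q$, then every automorphism of $H$ has order less than $2n$.
\end{corollary}

\subsection{The general case}
For an arbitrary automorphism we average the logarithms of the orders of its eigenvalues. This adapts an argument of Babai and Seress \cite{BS} on the cycle lengths of a permutation.

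\begin{theorem}\label{poly}
One has
$$m\le n\sqrt{\gcd(m,n)}\;\prod_{p\mid m}p^{3/(p-1)}.$$
Consequently $m\le Cn^{3/2}\log^3n$ for an absolute constant $C$.
\end{theorem}

Put $\sigma=\sum_{p\mid m}\frac{\log p}{p-1}$. For a prime power $p^j>1$ dividing $m$, let
$$\kappa(p^j)=n/t(\gamma^{m/p^j}).$$
By Corollary \ref{trace} this is an integer, and $\kappa(p^j)\ge2$. Let
$$\Sigma=\sum_{p^j\mid m,\ j\ge1}\frac{\log p}{\kappa(p^j)}.$$
We need two lemmas.

\begin{lemma}\label{avg}
One has $\log m\le\log n+2\sigma+\Sigma$.
\end{lemma}

\begin{proof}
Let $\lambda$ run over the $n$ eigenvalues of $\gamma$, counted with multiplicity. Then
\begin{equation}\label{sum}
n(\log m-\Sigma)=\sum_\lambda\ \sum_{p^j\mid m,\ j\ge1}(1-\lambda^{m/p^j})\log p.
\end{equation}
All primitive $d$-th roots of unity occur with the same multiplicity. So for $\lambda$ of order $d$ we may replace the inner sum by its average over these roots.

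Fix $p$, and put $e=v_p(m)$, $f=v_p(d)$. The root $\lambda^{m/p^j}$ has order $p^i$, where $i=\max(0,f+j-e)$. The average of $1-\xi$ over the primitive $p^i$-th roots $\xi$ is $0$ for $i=0$, is $1+\frac1{p-1}$ for $i=1$, and is $1$ for $i\ge2$. Summing over $j=1,\dots,e$ and over $p$, we find that the average of the inner sum is
$$\log d+\sum_{p\mid d}\frac{\log p}{p-1}\le\log d+\sigma.$$
Since $\varphi(d)\le n$ and $\log\frac p{p-1}\le\frac{\log p}{p-1}$, we have $\log d\le\log n+\sigma$. Thus the right side of (\ref{sum}) is at most $n(\log n+2\sigma)$.
\end{proof}

\begin{lemma}\label{loss}
One has $\Sigma\le\frac12\log\gcd(m,n)+\sigma$.
\end{lemma}

\begin{proof}
Fix $p\mid m$, and put $e=v_p(m)$, $v=v_p(n)$, $a=\gamma^{m/p^e}$. Lemma \ref{gauss} for $a$ gives $t(a^{p^i})\equiv t(a^{p^{i-1}})\pmod{p^i}$. Using this for $i=e-j+1,\dots,e$, we see that $p^{e-j+1}$ divides
$$n-t(\gamma^{m/p^j})=t(\gamma^{m/p^j})\,(\kappa(p^j)-1).$$
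The first factor on the right divides $n$. So if $e-j+1=v+i$ with $i\ge1$, then $p^i$ divides the positive integer $\kappa(p^j)-1$, and $\kappa(p^j)>p^i$. There remain $\min(e,v)$ values of $j$, for which we use $\kappa(p^j)\ge2$. Altogether,
$$\sum_{j=1}^e\frac1{\kappa(p^j)}\le\frac{\min(e,v)}2+\frac1{p-1}.$$
Now multiply by $\log p$ and sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The two lemmas give
$$\log m\le\log n+\tfrac12\log\gcd(m,n)+3\sigma,$$
which is the first claim.

For the second claim we may assume that $y=\log m\ge2$. By Mertens' estimate, the primes $p\le y$ contribute at most $\log y+O(1)$ to $\sigma$. The other primes contribute at most $(\log m)/(y-1)\le2$. Hence $m=O(n^{3/2}\log^3m)$. As $\log^3m=O(\sqrt m)$, we get $m=O(n^3)$. So $\log m=O(\log n)$, and the claim follows.
\end{proof}

We believe that the restriction on $r$ in Theorem \ref{main}(i) is unnecessary, but we have no proof of this.

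\begin{conjecture}\label{conj}
Every automorphism of a semisimple Hopf algebra of dimension $n>1$ over $k$ has order less than $n$.
\end{conjecture}

\subsection{Positive characteristic}

\begin{corollary}
Theorems \ref{main} and \ref{poly} hold for semisimple and cosemisimple Hopf algebras over an algebraically closed field of any characteristic.
\end{corollary}

\begin{proof}
By \cite[Section 2]{EG}, such a Hopf algebra in positive characteristic lifts to the ring of Witt vectors, the generic fiber of the lifting is semisimple, and Hopf algebra maps lift uniquely. So the automorphism group embeds into that of a semisimple Hopf algebra of the same dimension in characteristic zero.
\end{proof}

\section{Examples}

\subsection{Automorphisms of order $n-1$}
Let $H$ be the group algebra of the additive group of the finite field ${\mathbb F}_q$. Multiplication by a generator of ${\mathbb F}_q^*$ is an automorphism of order $q-1$, so Theorem \ref{main}(i) is sharp. No other Hopf algebra attains this value.

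\begin{proposition}
If $H$ has an automorphism $\gamma$ of order $n-1$, then $H$ is the group algebra of an elementary abelian group.
\end{proposition}

\begin{proof}
The case $n=2$ is clear, so let $m=n-1>1$. Since $\gcd(m,n)=1$, inequality (\ref{step}) applies. It forces $t(\gamma)=1$, and then $N=m$. Thus every nontrivial power of $\gamma$ has trace $1$, and the fixed subalgebra $H^\gamma$ has dimension $(n+m-1)/m=2$.

Consider an orbit of $\gamma$ on the set of matrix blocks of $H$, consisting of $\ell$ blocks of size $d$. On each of them $\gamma^\ell$ is conjugation by a diagonalizable matrix. So this orbit contributes at least $d$ to $\dim H^\gamma$. The block spanned by the integral contributes $1$. Hence all blocks have size $1$, and $H$ is commutative.

The same argument applies to $H^*$. So $H=kG$ for an abelian group $G$. As $\dim H^\gamma=2$, the automorphism $\gamma$ permutes the nonidentity elements of $G$ transitively. They therefore have a common order, which must be prime.
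\end{proof}

\subsection{Three common primes}
For any $r\ge1$, the proof of Theorem \ref{main} gives $m<2^{r-1}n$ provided that $D(m_0)\ne0$. When $r\ge3$ this number can vanish, already for group algebras. The reason is that an automorphism of a group need not have a regular orbit, as observed in \cite{H}.

\begin{example}
Let $G=(\BZ/3\times\BZ/5\times\BZ/7)\rtimes(\BZ/2)^2$, where each involution of $(\BZ/2)^2$ centralizes a different cyclic factor and inverts the other two. Let $H=kG$, and let $\gamma$ be conjugation by an element of order $105$. Then $n=420$ and $m=m_1=105$. The powers of $\gamma$ of prime order have trace $210$, and those of composite order have trace $105$. Hence
$$D(m_0)=420-3\cdot210+3\cdot105-105=0.$$
Accordingly, the orbits of $\gamma$ on $G$ have lengths $1$, $15$, $21$ and $35$.
\end{example}

\subsection{Nonsemisimple Hopf algebras}
Semisimplicity cannot be dropped from any of the bounds above. Sweedler's four-dimensional Hopf algebra is generated by a group-like element $g$ and a skew-primitive element $x$. It has the automorphisms $g\mapsto g$, $x\mapsto\lambda x$ for all $\lambda\in k^*$, so every order occurs.

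\end{document}
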